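\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,mathptmx}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\Sus}[1]{\Sigma^{#1}_{\pone}}
\newcommand{\ho}[1]{\mathrm{H}(#1)}
\renewcommand{\setminus}{\smallsetminus}
\setlist[enumerate]{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
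\newtheorem{thmintro}{Theorem}
\newtheorem{questionintro}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{entry}[thm]{}
\numberwithin{equation}{subsection}

\begin{document}
\title{{\bf The dimension of smooth affine models of motivic suspensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound, and in some cases compute, the least dimension of a smooth affine variety with the $\aone$-homotopy type of an $i$-fold $\pone$-suspension. Over an infinite field, the $i$-fold suspension of a pointed smooth affine $d$-fold is represented by a smooth complete intersection of dimension $2d+2i+1$, and neither coefficient can be lowered in general. For every smooth projective $d$-fold $X$ and every $i \geq 6d+3$, the least dimension for the $i$-fold suspension of $X_+$ is exactly $2d+2i$, and it is attained by a hypersurface in affine space.
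\end{abstract}

\section*{Introduction}
Once a homotopy type is known to contain a manifold, it is natural to ask how small that manifold can be. This note studies the same problem for smooth affine varieties in the $\aone$-homotopy category of Morel and Voevodsky \cite{MV}. For a motivic space $\mathscr{X}$ over a field $k$, a {\em smooth affine model} of $\mathscr{X}$ is a smooth affine $k$-scheme that is $\aone$-weakly equivalent to $\mathscr{X}$. We write $\ad(\mathscr{X})$ for the least dimension of such a model.

Asok, Dubouloz and {\O}stv{\ae}r proved that all the suspensions $\Sus{i}X = (\pone)^{\wedge i} \wedge X$ of a pointed smooth separated $k$-variety $X$ have smooth affine models \cite[Theorem 4]{ADO}. They also raised the following problem \cite[Question 4.1.9]{ADO}.

\begin{questionintro}
\label{q:main}
Over an infinite field, how large is $\ad(\Sus{i}X)$ when $X$ is a pointed smooth affine scheme of dimension $d$?
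\end{questionintro}

Their model for one suspension is the deformation space of an embedding $X \subset \A^{2d+1}$, and has dimension $2d+2$. Higher suspensions are obtained by repeating the construction. Each repetition needs a new embedding, so the resulting general bound is $2^i(d+2)-2$. Models of dimension $d+2i$ were known in special cases: for $X = S^0$ \cite[Theorem 2]{ADF}, for hypersurfaces \cite[proof of Theorem 4.4.1(3)]{ADO}, and for $X_+$ when $X$ is a complete intersection of codimension $i$ \cite[Remark 4.3.2]{ADO}. Our first result is a linear bound with no hypothesis on the equations or the tangent bundle of $X$.

\begin{thmintro}[See Theorem~\ref{thm:affine} and Corollary~\ref{cor:affine}]
\label{thmintro:affine}
Let $k$ be an infinite field and let $X$ be a pointed smooth affine $k$-scheme of dimension $d$. For every $i \geq 1$, the space $\Sus{i}X$ is $\aone$-weakly equivalent to a smooth complete intersection in affine space of dimension $2d+2i+1$.
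\end{thmintro}

\begin{remintro}
The geometric input is Theorem~\ref{thm:normalbundle}: the total space of the normal bundle of $X \subset \A^{2d+1}$ is obtained from $\A^{2d+1}$ by repeatedly adjoining one variable and one equation. For a variety presented in this way, we write down a model of the $i$-fold suspension whose dimension does not depend on the number of equations.
\end{remintro}

A second construction applies to varieties that need not be affine. For projective varieties with a disjoint base-point, it gives the exact answer once $i$ is large compared with $d$.

\begin{thmintro}[See Theorem~\ref{thm:quasiprojective} and Corollary~\ref{cor:exact}]
\label{thmintro:projective}
Let $k$ be an infinite field, let $X$ be a smooth quasi-projective $k$-scheme of dimension $d$, and let $i \geq 6d+3$. Then $\Sus{i}X_+$ is $\aone$-weakly equivalent to a smooth hypersurface in $\A^{2d+2i+1}$. If $X$ is projective, then
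\[
\ad(\Sus{i}X_+) = 2d+2i.
\]
\end{thmintro}

The lower bound here is Artin vanishing. It also shows that the coefficient of $i$ in Theorem~\ref{thmintro:affine} is optimal. The special cases listed above might suggest that $d+2i$ always suffices for affine $X$. That is false, and the coefficient of $d$ is optimal as well. Let $\alpha(d)$ be the number of ones in the binary expansion of $d$.

\begin{thmintro}[See Theorem~\ref{thm:real} and Corollary~\ref{cor:sharp}]
\label{thmintro:sharp}
Let $k$ be a subfield of $\R$ and let $d,i \geq 1$. Let $\mu(d,i)$ be the largest value of $\ad(\Sus{i}X)$ among pointed smooth affine $k$-schemes of dimension $d$. Then
\[
\max\{\, d+2i,\ 2d+i+1-\alpha(d) \,\} \;\leq\; \mu(d,i) \;\leq\; 2d+2i+1.
\]
\end{thmintro}

\begin{remintro}
Thus $\mu(d,i) = 2d + O(\log d)$ for fixed $i$, and $\mu(d,i) = 2i+O(1)$ for fixed $d$. For $i = 1$ the bound $2d+2$ of \cite{ADO} is better than ours by one, and Theorem~\ref{thmintro:sharp} shows that it is within $\alpha(d)$ of the truth. We do not determine $\mu(d,i)$ exactly. Nor do we prove Theorem~\ref{thmintro:projective} for small $i$, or with a base-point inside $X$; see Question~\ref{q:open}.
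\end{remintro}

\section{Preliminaries and Notation}
Unless it is declared to be a field, $k$ is a Noetherian ring of finite Krull dimension. All $k$-schemes are separated and of finite type, and $\dim$ means Krull dimension. We use one symbol for a vector bundle, its total space and its pullbacks. The unstable $\aone$-homotopy category of a scheme $S$ is denoted by $\ho{S}$.

\subsection{Vector bundles and embeddings}
We use the following classical facts.

\begin{entry}
\label{e:serrebass}
Let $R$ be a Noetherian ring and let $P$ be a finitely generated projective $R$-module whose rank is everywhere greater than $\dim R$. Then $P$ has a free summand of rank one (Serre), and every module stably isomorphic to $P$ is isomorphic to $P$ (Bass). See \cite[\S\S 8--9]{Bass}.
\end{entry}

\begin{entry}
\label{e:embedding}
Over an infinite field, a smooth affine scheme of dimension $d$ has a closed immersion into $\A^{2d+1}$, obtained by a general linear projection; see, e.g., \cite{Srinivas}.
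\end{entry}

\begin{entry}
\label{e:jacobian}
Let $Y$ be defined by $b$ equations in a vector bundle over a scheme $S$. If every fiber of $Y \to S$ is smooth and of pure codimension $b$ in the fiber of the bundle, then $Y \to S$ is smooth. This is the Jacobian criterion.
\end{entry}

\subsection{Contractible morphisms}
Call a smooth morphism $Y \to S$ {\em contractible} if it is an isomorphism in $\ho{S}$. Torsors under vector bundles are contractible. For a smooth morphism $S \to T$, viewing smooth $S$-schemes as $T$-schemes induces a functor $\ho{S} \to \ho{T}$. Hence composites of contractible morphisms are contractible, and a contractible morphism of smooth $k$-schemes is an $\aone$-weak equivalence over $k$.

The next lemma is known; compare \cite[Remark 3.1.2]{ADO}, and see \cite[\S 1]{DMO} for a stronger, fiberwise statement.

\begin{lem}
\label{lem:gluing}
Let $Y \to S$ be a smooth morphism of $k$-schemes, and let $S = S_0 \supset \cdots \supset S_r = \emptyset$ be closed subschemes. If the base-change of $Y \to S$ to each $S_a \setminus S_{a+1}$ is contractible, then $Y \to S$ is contractible.
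\end{lem}

\begin{proof}
By induction it suffices to treat a closed immersion $\iota: T \to S$ with open complement $U$. The gluing theorem \cite[\S 3 Theorem 2.21]{MV} identifies the homotopy pushout of $U \leftarrow Y_U \to Y$ in $\ho{S}$ with $\iota_*Y_T$. As $Y_U \to U$ is an equivalence, this pushout is $Y$. As $Y_T$ is final in $\ho{T}$ and $\iota_*$ is a right adjoint, $\iota_*Y_T$ is final in $\ho{S}$.
\end{proof}

We recognize suspensions in two ways. One is homotopy purity, $Y/(Y \setminus Z) \sim \Th(N_{Z/Y})$ for a closed immersion $Z \subset Y$ of smooth $k$-schemes \cite[\S 3 Theorem 2.23]{MV}. The other is the following consequence of it.

\begin{thm}[{\cite[Theorem 3.2.1]{ADO}}]
\label{thm:ADO}
Let $\pi: Y \to \A^i_k$ be a smooth morphism with a section $s$. If $\pi^{-1}(\A^i \setminus 0) \to \A^i \setminus 0$ is an $\aone$-weak equivalence, then there is a pointed $\aone$-weak equivalence $(Y,s(0)) \sim \Sus{i}(\pi^{-1}(0),s(0))$.
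\end{thm}

\section{Iterated hypersurfaces}
This section contains no homotopy theory. We single out a class of complete intersections with triangular systems of equations, and show that it contains the normal bundle of every embedding of sufficiently high codimension.

\subsection{Iterated hypersurfaces: definition and first examples}

\begin{defn}
A morphism $V' \to V$ of affine schemes is a {\em step} if $V'$ is $V$-isomorphic to $\Spec \OO(V)[t]/(f)$ for some polynomial $f$, possibly constant in $t$. A {\em tower} is a finite composite of steps. An {\em iterated hypersurface of dimension $n$} is a smooth affine $k$-scheme $Z$ of pure relative dimension $n$ that admits a tower $Z \to \A^n_k$.
\end{defn}

Towers are stable under composition and under base-change along morphisms of affine schemes. The intermediate schemes in a tower are not required to be smooth. In coordinates, an iterated hypersurface has a presentation
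\begin{equation}
\label{eq:triangular}
Z = \{f_1 = \cdots = f_b = 0\} \subset \A^{n+b}_k, \qquad f_j \in k[x_1,\ldots,x_{n+j}].
\end{equation}

Our first source of towers is \'etale neighborhoods. The argument is a standard one from the theory of Henselian pairs, and the polynomial it produces has the shape used in Gabber's criterion \cite[Tag 09XI]{Stacks}.

\begin{lem}
\label{lem:etale}
Let $e: V \to \Spec A$ be a morphism of affine $k$-schemes and let $X \subset V$ be a closed subscheme. Suppose that $e$ is \'etale at every point of $X$ and that $e|_X$ is a closed immersion. Then $X$ has an affine open neighborhood $W \subset V$ such that $W \to \Spec A$ is a tower.
\end{lem}

\begin{proof}
Every open neighborhood of a closed subset of an affine scheme contains a principal open neighborhood, so we may assume that $e$ is \'etale. By Zariski's main theorem, $V$ is open in $\Spec C$ for a finite $A$-algebra $C$. Let $I \subset A$ be the ideal of $e(X)$. Then $X$ is a section of $\Spec C/IC \to \Spec A/I$ lying in the \'etale locus. It is therefore open and closed, and $C/IC = A/I \times C'$ for some ring $C'$.

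Choose $c_0 \in C$ with image $(1,0)$, and extend it to generators $c_0,\ldots,c_m$ of the $A$-module $C$. After subtracting $A$-multiples of $c_0$, we may assume that $c_1,\ldots,c_m$ map into $0 \times C'$. Modulo $IC$ we then have $c_0^2 \equiv c_0$ and $c_0c_l \equiv 0$ for $l \geq 1$. So multiplication by $c_0$ is given on these generators by a matrix over $A$ that is congruent to $\operatorname{diag}(1,0,\ldots,0)$ modulo $I$. Its characteristic polynomial $f$ satisfies
\[
f(c_0) = 0, \qquad f \equiv (t-1)t^m \pmod I.
\]

Put $B = A[t]/(f)$ and $\mathfrak{b} = (I,t-1) \subset B$, and map $B \to C$ by $t \mapsto c_0$. Then $B/\mathfrak{b} = A/I = C/\mathfrak{b}C$. By Nakayama's lemma, the finite morphism $\Spec C \to \Spec B$ is a closed immersion over a neighborhood of $\Spec B/\mathfrak{b}$. Since $f'(1) \equiv 1$ modulo $I$, the $A$-algebra $B$ is \'etale along $\Spec B/\mathfrak{b}$. Hence this closed immersion is \'etale along $X$. It therefore identifies a neighborhood of $X$ in $V$ with a neighborhood of $\Spec B/\mathfrak{b}$ in $\Spec B$. We may shrink the latter to a principal open set $\Spec B[s]/(gs-1)$, which is obtained from $\Spec A$ in two steps.
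\end{proof}

\subsection{Products of pseudo-reflections}
Let $P$ be a finitely generated projective module over a ring $R$. By a {\em pseudo-reflection} of $P$ we mean an endomorphism
\[
1 - v \otimes \lambda : w \longmapsto w - \lambda(w)v, \qquad v \in P,\ \lambda \in P^{\vee}.
\]
It need not be invertible. These maps are our second source of towers.

\begin{lem}
\label{lem:step}
Let $N$ be a vector bundle on an affine scheme. A pseudo-reflection of its module of sections induces a step $N \to N$ of total spaces.
\end{lem}

\begin{proof}
The morphism $w' \mapsto (w' - \lambda(w')v,\ \lambda(w'))$ identifies the source with
\[
\{(w,t) \in N \times \aone \;:\; (1-\lambda(v))\,t = \lambda(w)\}.
\]
Its inverse is $(w,t) \mapsto w+tv$.
\end{proof}

The zero endomorphism of a free module is a product of pseudo-reflections, because the coordinates can be erased one at a time. The next result extends this to all projective modules in the range of Serre's theorem.

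\begin{prop}
\label{prop:zero}
Let $R$ be a Noetherian ring of dimension at most $d$, and let $P$ be a finitely generated projective $R$-module whose rank is everywhere at least $d+1$. Then the zero endomorphism of $P$ is a product of pseudo-reflections.
\end{prop}

\begin{proof}
Write $\mathcal{M}(P) \subset \End(P)$ for the monoid generated by the pseudo-reflections. For any ideal $\mathfrak{a}$, vectors and linear forms lift from $P/\mathfrak{a}P$ to $P$. Hence $\mathcal{M}(P) \to \mathcal{M}(P/\mathfrak{a}P)$ is surjective.

We use induction on $d$, starting from the trivial case $d = -1$, $R = 0$. An endomorphism that vanishes modulo the nilradical is nilpotent, so we may assume that $R$ is reduced. It suffices to show that each $\sigma \in P$ is killed by some element of $\mathcal{M}(P)$. Indeed, given generators $\sigma_1,\ldots,\sigma_m$, we can then choose $h_l \in \mathcal{M}(P)$ killing $h_{l-1}\cdots h_1\sigma_l$, and $h_m \cdots h_1 = 0$.

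By \ref{e:serrebass}, write $P = P' \oplus R$ and $\sigma = (s,r)$. Let $\mathfrak{o} = \{\lambda(s) : \lambda \in P'^{\vee}\}$. If $\mathfrak{p}$ is a minimal prime, then $R_{\mathfrak{p}}$ is a field, so $\sigma_{\mathfrak{p}} \neq 0$ if and only if $Rr + \mathfrak{o} \not\subset \mathfrak{p}$. By prime avoidance for cosets \cite[Theorem 124]{Kaplansky}, some $r + \lambda(s)$ lies outside all the minimal primes with this property. The map $(s_1,r_1) \mapsto (s_1,r_1+\lambda(s_1))$ is a pseudo-reflection. After applying it, we may assume that every minimal prime $\mathfrak{p}$ satisfies $r \notin \mathfrak{p}$ or $s_{\mathfrak{p}} = 0$.

It follows that the ideal
\[
\mathfrak{a} = \{a \in R : as \in rP'\}
\]
lies in no minimal prime, so $\dim R/\mathfrak{a} \leq d-1$. The rank of $P'$ is at least $d$. By induction and lifting, there is $h \in \mathcal{M}(P')$ that vanishes modulo $\mathfrak{a}$. Since $P'$ is finitely generated projective, $h \in \mathfrak{a}\End(P')$. Therefore $h(s) = rs'$ for some $s' \in P'$.

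The element $h \oplus 1$ of $\mathcal{M}(P)$ now sends $\sigma$ to $rv$, where $v = (s',1)$. Let $\epsilon: P \to R$ be the second projection. Then $\epsilon(v) = 1$, so $1 - v \otimes \epsilon$ kills $rv$.
\end{proof}

\subsection{Normal bundles}

\begin{thm}
\label{thm:normalbundle}
Let $X \subset \A^n_k$ be a smooth closed subscheme whose normal bundle $N$ has rank everywhere greater than $\dim X$. Then the total space of $N$ is an iterated hypersurface of dimension $n$.
\end{thm}

\begin{proof}
The scheme $N$ is smooth and affine of pure relative dimension $n$. Since $X$ is affine, we may split the normal sequence and write $X \times \A^n = T_X \oplus N$. The morphism $e: N \to \A^n$, $(x,w) \mapsto x+w$, restricts to the given embedding on the zero section. Its differential along the zero section is an isomorphism, so $e$ is \'etale there. Lemma~\ref{lem:etale} gives an affine open neighborhood $W \subset N$ of the zero section such that $W \to \A^n$ is a tower.

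Let $\theta: N \to N$ be the zero endomorphism. It is a tower by Proposition~\ref{prop:zero} and Lemma~\ref{lem:step}, and hence so is its base-change $\theta^{-1}(W) \to W$. Since $W$ contains the zero section, $\theta^{-1}(W) = N$. The composite $N \to W \to \A^n$ is the required tower.
\end{proof}

\section{$\aone$-homotopy types of two families of affine schemes}
We now give the two constructions of models and identify their homotopy types.

\subsection{Suspensions of iterated hypersurfaces}

\begin{construction}
\label{con:banded}
Let $Z$ be a pointed iterated hypersurface of dimension $n$, presented as in \eqref{eq:triangular}. Translations preserve the shape of that presentation, so we take the base-point to be the origin. For $i \geq 1$, let $Y_i(Z) \subset \A^{n+b+i} \times \A^i$ be defined, in coordinates $(x,u)$, by
\[
f_j(x_1,\ldots,x_{n+j}) = \sum_{a=1}^{i} u_a\, x_{n+j+a}, \qquad j = 1,\ldots,b.
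\]
Let $\pi: Y_i(Z) \to \A^i$ be the projection to $u$. It has the section $x = 0$.
\end{construction}

The right-hand sides form the banded matrix of multiplication of binary forms, which also defines Schwarzenberger's bundles \cite{Schwarzenberger}. For $b = 1$ the construction gives the hypersurfaces used in \cite{ADF,ADO}.

\begin{thm}
\label{thm:banded}
The scheme $Y_i(Z)$ is a smooth complete intersection of relative dimension $n+2i$ over $k$, and there is a pointed $\aone$-weak equivalence $Y_i(Z) \sim \Sus{i}Z$.
\end{thm}

\begin{proof}
For $1 \leq a \leq i$, let $T_a \subset \A^i$ be the locus where $u_a$ is invertible and $u_{a+1} = \cdots = u_i = 0$. These are the strata of a filtration of $\A^i \setminus 0$ by closed subschemes. Over $T_a$, the $j$-th equation reads
\[
x_{n+j+a} = u_a^{-1}\Bigl( f_j(x_1,\ldots,x_{n+j}) - \sum_{a'<a} u_{a'}x_{n+j+a'} \Bigr).
\]
Its right-hand side involves only variables of index less than $n+j+a$. Eliminating $x_{n+1+a},\ldots,x_{n+b+a}$ in turn gives $\pi^{-1}(T_a) \cong T_a \times \A^{n+i}$. Over the origin, $\pi^{-1}(0) = Z \times \A^i$.

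Thus all fibers of $\pi$ are smooth of pure dimension $n+i$, and $\pi$ is smooth by \ref{e:jacobian}. By Lemma~\ref{lem:gluing}, $\pi$ is contractible over $\A^i \setminus 0$. Theorem~\ref{thm:ADO} gives $Y_i(Z) \sim \Sus{i}(Z \times \A^i) \sim \Sus{i}Z$.
\end{proof}

\subsection{Hypersurfaces attached to conormal families}
In this subsection $k$ is a field, and $V \subset \A^n$ is a smooth closed subscheme with normal bundle $N$.

\begin{defn}
A {\em conormal family of size $j$} is a $V$-morphism $\phi: V \times \A^j \to N^{\vee}$ such that the preimage of the zero section is $V \times 0$ as a set.
\end{defn}

The morphism $\phi$ is not required to be linear. This is what will allow $j$ to equal the rank of $N$ even when $N$ has non-zero Chern classes.

Fix an integer $c \geq n+1$ and a splitting $V \times \A^n = T_V \oplus N$. Including $\A^n$ in $\A^c$ by the first $n$ coordinates, we obtain a decomposition
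\[
V \times \A^c = N \oplus G, \qquad G = T_V \oplus \OO^{c-n}.
\]
In particular, $N$ is a closed subscheme of $\A^n \times \A^c$. We write $(y,t)$ for the coordinates on this product. The following is the usual way to turn a subscheme with trivial normal bundle into a complete intersection.

\begin{lem}
\label{lem:ci}
The ideal of $N$ in $\A^n \times \A^c$ is generated by $c$ polynomials.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $N$ in $\A^n \times \A^n$. The inclusions $N \subset V \times \A^n \subset \A^n \times \A^n$ exhibit the normal bundle of this embedding as an extension of $N$ by $T_V$. The extension splits because $N$ is affine, so $I/I^2$ is free of rank $n$. Lift a basis to $f_1,\ldots,f_n \in I$. By Nakayama's lemma, $gI \subset (f_1,\ldots,f_n)$ for some $g \in 1+I$. The $c$ polynomials
\[
f_1,\ \ldots,\ f_n,\quad g\cdot(1+t_{n+1})-1,\quad t_{n+2},\ \ldots,\ t_c
\]
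vanish on $N$. Modulo the ideal they generate, $g$ is a unit. Hence $I$ vanishes there, so $g = 1$ and $t_{n+1} = 0$.
\end{proof}

\begin{construction}
\label{con:hypersurface}
Let $\phi$ be a conormal family of size $j$, and let $f_1,\ldots,f_c \in k[y,t]$ generate the ideal of $N$. Choose $h \in k[y,t,u_1,\ldots,u_j]$ whose restriction to $N \times \A^j$ is the function $\langle \phi(y,u),t\rangle$. In coordinates $(y,t,u,v,z)$, put
\[
Y = \Bigl\{ \sum_{l=1}^{c} v_l f_l(y,t) + h(y,t,u) = z(1-z) \Bigr\} \subset \A^n \times \A^c \times \A^j \times \A^c \times \aone.
\]
\end{construction}

For $j = 0$ and $h = 0$ this is a case of \cite[Construction 4.2.1]{ADO}. As in that paper and in \cite{ADF}, we compute the homotopy type by finding a large $\aone$-contractible open subscheme.

\begin{thm}
\label{thm:hypersurface}
The hypersurface $Y$ is smooth, and $Y \sim \Sus{c+j}V_+$. Consequently, if $V \subset \A^n$ has a conormal family of size $j$, then for every $i \geq n+j+1$ the space $\Sus{i}V_+$ is $\aone$-weakly equivalent to a smooth affine hypersurface of dimension $n-j+2i$.
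\end{thm}

\begin{proof}
Let $p: Y \to \A^n$ be the projection to $y$. Over $\A^n \setminus V$ the $f_l$ have no common zero. Forgetting $v$ therefore makes $p^{-1}(\A^n \setminus V)$ a torsor under a vector bundle over $(\A^n \setminus V) \times \A^{c+j+1}$.

Over $V$, write $t = (t',t'') \in N \oplus G$. Let $E = G \times \A^j$, a vector bundle on $V$. Let $q: Y_V \to E$ be the projection of $Y_V = p^{-1}(V)$ to $(y,t'',u)$. Then $Y_V$ is defined by one equation in the vector bundle over $E$ with coordinates $(t',v,z)$. We describe it over three strata of $E$.
\begin{enumerate}
\item Where $t'' \neq 0$, the $f_l$ have no common zero. Forgetting $v$ gives a vector bundle torsor over the vector bundle with coordinates $(t',z)$.
\item Where $t'' = 0$ and $u \neq 0$, the equation is $\langle \phi(y,u),t'\rangle = z(1-z)$, and $\phi(y,u)$ vanishes nowhere. Forgetting $(t',v)$ gives a vector bundle torsor over the product of the stratum with the $z$-line.
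\item Over the zero section of $E$, the equation is $z(1-z) = 0$. We get two disjoint copies of $N \times \A^c$, namely $Z_0 = \{z=0\}$ and $Z_1 = \{z=1\}$.
\end{enumerate}
In each case the fibers of $q$ are smooth hypersurfaces, so $q$ is smooth by \ref{e:jacobian}. All fibers of $p$ are then smooth hypersurfaces, so $p$ is smooth as well. In particular $Y$ is smooth, of dimension $n+2c+j$.

Put $Y' = Y \setminus Z_1$. By (1)--(3) and Lemma~\ref{lem:gluing}, the morphism $Y_V \setminus Z_1 \to E$ is contractible. Hence so is $Y_V \setminus Z_1 \to V$. A second application of Lemma~\ref{lem:gluing} shows that $Y' \to \A^n$ is contractible. Thus $Y'$ is $\aone$-contractible over $k$, and homotopy purity gives
\[
Y \sim Y/Y' \sim \Th(N_{Z_1/Y}).
\]

Since $q$ and $p$ are smooth, the normal bundle of $Z_1$ in $Y_V$ is $E$, and that of $Y_V$ in $Y$ is $N$. As $Z_1$ is affine,
\[
N_{Z_1/Y} \cong N \oplus G \oplus \OO^j \cong \OO^{c+j}.
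\]
Finally, $Z_1$ is a vector bundle over $V$, so $Y \sim \Sus{c+j}(Z_1)_+ \sim \Sus{c+j}V_+$. For the last assertion, take $c = i-j$.
\end{proof}

\section{Applications and lower bounds}
We combine the preceding results to prove the upper bounds stated in the introduction, and then show how far they are optimal.

\subsection{Models for suspensions of affine schemes}

\begin{thm}
\label{thm:affine}
Let $k$ be a Noetherian ring of finite Krull dimension. Let $X \subset \A^n_k$ be a pointed smooth closed subscheme whose normal bundle has rank everywhere greater than $\dim X$. For every $i \geq 1$, there is a pointed $\aone$-weak equivalence between $\Sus{i}X$ and a smooth complete intersection in affine space of relative dimension $n+2i$.
\end{thm}

\begin{proof}
Point the normal bundle $N$ by the zero vector over the base-point of $X$. It is an iterated hypersurface of dimension $n$ by Theorem~\ref{thm:normalbundle}. Theorem~\ref{thm:banded} gives $Y_i(N) \sim \Sus{i}N \sim \Sus{i}X$.
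\end{proof}

\begin{cor}
\label{cor:affine}
If $k$ is an infinite field and $X$ is a pointed smooth affine $k$-scheme of dimension $d$, then for every $i \geq 1$ the space $\Sus{i}X$ has a smooth complete intersection model of dimension $2d+2i+1$.
\end{cor}

\begin{proof}
By \ref{e:embedding} we may take $n = 2d+1$. The normal bundle then has rank at least $d+1$.
\end{proof}

\subsection{Models for suspensions of quasi-projective schemes}
In this subsection $k$ is an infinite field. A {\em Jouanolou device} for $X$ is a vector bundle torsor over $X$ with affine total space. Every quasi-projective $X$ has one \cite[Lemme 1.5]{Jouanolou}. We construct a device of dimension $2\dim X$ that carries a conormal family of maximal size. The first step is to control its tangent bundle.

\begin{lem}
\label{lem:device}
Let $X$ be smooth and quasi-projective of pure dimension $d$, and let $L$ be a very ample line bundle on $X$. There are a Jouanolou device $J \to X$ with $J$ of pure dimension $2d$, positive integers $b_1,\ldots,b_r$, and a positive common multiple $a$ of the $b_l$, such that
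\[
[T_J] = 2d + \sum_{l=1}^{r} \bigl([L^{b_l}] - [L^{a}]\bigr) \quad \text{in } K_0(J).
\]
\end{lem}

\begin{proof}
Start with any Jouanolou device $J_0$, a torsor under a vector bundle $E_0$. For suitable $m,s \geq 0$ there is a surjection $(L^{-m})^{\oplus s} \to T_X \oplus E_0$. Its kernel $K_1$ satisfies $[T_X]+[E_0]+[K_1] = s[L^{-m}]$.

The class $[L]-1$ is nilpotent, since it comes from a projective space. Hence $s[L^{-m}]$ is an integer combination of classes $[L^b]$ with $b \geq 1$. Add to $K_1$ enough copies of these $L^b$ to cancel the negative coefficients, and add $\OO^{2d}$. The result is a vector bundle $K_2$ such that $E_1 = E_0 \oplus K_2$ satisfies
\[
[T_X] + [E_1] = 2d + \sum_{l=1}^r [L^{b_l}]
\]
for some positive integers $b_l$. In particular $E_1$ has rank $d+r$. The scheme $J_1 = J_0 \times_X K_2$ is affine and is a torsor under $E_1$.

Let $\mathscr{F}$ be the sheaf on $X$ of functions on $J_1$ that are affine-linear along the fibers. It is an extension of $E_1^{\vee}$ by $\OO_X$. Choose a positive common multiple $a$ of the $b_l$ such that $\mathscr{F} \otimes L^a$ is generated by a finite-dimensional space of global sections. An $r$-tuple of these sections defines a fiberwise affine-linear morphism $\psi: J_1 \to (L^a)^{\oplus r}$, with linear part $E_1 \to (L^a)^{\oplus r}$.

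At a given geometric point of $X$, failure of the linear part to be surjective is a condition of codimension at least $d+1$ on the tuple. Since $\dim X = d$ and $k$ is infinite, we can choose the tuple so that the linear part is surjective everywhere. Let $E$ be its kernel, of rank $d$, and let $J$ be the zero scheme of $\psi$. Then $J$ is a torsor under $E$, and it is affine because it is closed in $J_1$. The formula follows from $[T_J] = [T_X]+[E] = [T_X]+[E_1]-r[L^a]$.
\end{proof}

The next proof changes the class of a bundle by raising a line bundle summand to a power. This idea comes from Ferrand's doubling construction for set-theoretic complete intersections \cite{Ferrand}.

\begin{prop}
\label{prop:family}
With $J$ as in Lemma~\ref{lem:device}, every closed immersion $J \subset \A^{4d+1}$ has a conormal family of size $2d+1$.
\end{prop}

\begin{proof}
The normal bundle $N$ has rank $2d+1$, which exceeds $\dim J$. By Lemma~\ref{lem:device},
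\[
[N^{\vee}] = 2d+1 + \sum_{l=1}^r \bigl([L^{-a}] - [L^{-b_l}]\bigr).
\]
We define vector bundles $F_0,\ldots,F_r$ of rank $2d+1$ on $J$, starting from $F_0 = J \times \A^{2d+1}$. Serre's theorem (\ref{e:serrebass}), applied to $F_{l-1} \otimes L^{b_l}$, gives a decomposition $F_{l-1} = F' \oplus L^{-b_l}$. Put $F_l = F' \oplus L^{-a}$, and consider the $J$-morphism
\[
F_{l-1} \longrightarrow F_l, \qquad (w,\ell) \longmapsto (w,\ell^{\otimes a/b_l}).
\]
The preimage of the zero section under this morphism is the zero section, as a set. The same then holds for the composite $F_0 \to F_r$. Since $[F_r] = [N^{\vee}]$, Bass's theorem (\ref{e:serrebass}) gives $F_r \cong N^{\vee}$.
\end{proof}

\begin{thm}
\label{thm:quasiprojective}
Let $X$ be a smooth quasi-projective scheme of dimension $d$ over an infinite field.
\begin{enumerate}
\item For $i \geq 6d+3$, the space $\Sus{i}X_+$ is $\aone$-weakly equivalent to a smooth hypersurface in $\A^{2d+2i+1}$.
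\item If $X$ is pointed, then $\ad(\Sus{i}X) \leq 4d+2i+1$ for every $i \geq 1$.
\end{enumerate}
\end{thm}

\begin{proof}
After multiplying the components of $X$ by affine spaces, we may assume that $X$ has pure dimension $d$. Take $J \to X$ as in Lemma~\ref{lem:device}. It is an $\aone$-weak equivalence, and $J$ embeds in $\A^{4d+1}$ by \ref{e:embedding}. By Proposition~\ref{prop:family}, Theorem~\ref{thm:hypersurface} applies with $n = 4d+1$ and $j = 2d+1$. Here $n+j+1 = 6d+3$ and $n-j = 2d$, which proves (1). For (2), the base-point lifts to $J$ because its fiber is an affine space, and we apply Corollary~\ref{cor:affine} to $J$.
\end{proof}

\subsection{Lower bounds from \'etale cohomology}
Let $k$ be a field and let $\ell$ be a prime invertible in $k$. For a smooth $k$-scheme $X$, write $H^*(X) = H^*_{\text{\'et}}(X_{\bar k},\Z/\ell)$. This theory is $\aone$-invariant and satisfies Nisnevich descent, so it extends to $\ho{k}$.

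\begin{prop}
\label{prop:artin}
If $X$ is a pointed smooth $k$-scheme and $\widetilde{H}^m(X) \neq 0$, then $\ad(\Sus{i}X) \geq m+2i$.
\end{prop}

\begin{proof}
For a smooth affine model $Y$ of $\Sus{i}X$, the suspension isomorphism gives $H^{m+2i}(Y) \neq 0$. The cohomology of an affine variety over $\bar k$ vanishes above its dimension \cite[XIV, Corollaire 3.2]{SGA4}.
\end{proof}

\begin{cor}
\label{cor:exact}
If $X$ is a smooth projective scheme of dimension $d$ over an infinite field and $i \geq 6d+3$, then $\ad(\Sus{i}X_+) = 2d+2i$.
\end{cor}

\begin{proof}
We have $\widetilde{H}^{2d}(X_+) = H^{2d}(X) \neq 0$. Combine Proposition~\ref{prop:artin} with Theorem~\ref{thm:quasiprojective}(1).
\end{proof}

\begin{ex}
\label{ex:iterated}
Let $Z$ be a pointed iterated hypersurface of dimension $d$ with $\widetilde{H}^d(Z) \neq 0$. By Theorem~\ref{thm:banded} and Proposition~\ref{prop:artin}, $\ad(\Sus{i}Z) = d+2i$ for every $i \geq 1$. The split torus of dimension $d \geq 1$ is an instance.
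\end{ex}

\subsection{Lower bounds from real points}
The real points of an affine variety can form a closed manifold, and this gives a second obstruction. The method is the classical use of Steenrod squares and duality in non-embedding theorems, due to Thom \cite{Thom}; see also \cite{HiltonSpanier}.

\begin{thm}
\label{thm:real}
Let $k \subset \R$ be a subfield. Let $d \geq 2$ have binary expansion $d = m_1+\cdots+m_{\alpha}$, where the $m_s$ are distinct powers of $2$. Consider the smooth affine $d$-fold
\[
X = \prod_{s=1}^{\alpha} \bigl( {\mathbb P}^{m_s} \setminus \{x_0^2+\cdots+x_{m_s}^2 = 0\} \bigr),
\]
pointed by any rational point. For $i \geq 1$, every smooth separated $k$-scheme $Y$ that is $\aone$-weakly equivalent to $\Sus{i}X$ has dimension at least $2d+i+1-\alpha$.
\end{thm}

\begin{proof}
Taking real points induces a functor from $\ho{k}$ to the ordinary homotopy category that is compatible with smash products \cite[\S 3.3]{MV}, \cite{DuggerIsaksen}. Hence $Q = Y(\R)$ is homotopy equivalent to the $i$-fold topological suspension of $M = X(\R) = \prod_s \R{\mathbb P}^{m_s}$. Thus $Q$ is a connected Hausdorff manifold, of some dimension $n \leq \dim Y$. We use singular cohomology with coefficients in $\Z/2$. Since $Q$ has the homotopy type of a suspension, all products of classes of positive degree vanish in $H^*(Q)$.

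Let $w_s \in H^1(M)$ be the generator coming from the $s$-th factor. The total Steenrod square satisfies $\Sq(w_s+w_s^2+w_s^4+\cdots) = w_s$. Let $\eta$ and $\xi$ in $H^*(Q)$ be the $i$-fold suspensions of
\[
\prod_s (w_s+w_s^2+w_s^4+\cdots) \qquad \text{and} \qquad \prod_s w_s,
\]
respectively. Then $\Sq \eta = \xi$, and $\xi$ has degree $\alpha+i$. Each $m_s$ is a power of $2$, so the component of $\eta$ in degree $d+i$ is the suspension of $\prod_s w_s^{m_s}$, which is non-zero.

Write $\int: H^*_c(Q) \to \Z/2$ for integration of the component of degree $n$. By Poincar\'e duality, $H^*(Q)$ is the linear dual of $H^*_c(Q)$. So there is a class $y \in H^q_c(Q)$, where $q = n-d-i$, with $\int \eta y = 1$. There is also a Wu class $v = 1+v_1+\cdots \in H^*(Q)$, characterized by $\int \Sq \beta = \int v\beta$ for all $\beta \in H^*_c(Q)$. The vanishing of products gives $v\eta = \eta$. By the Cartan formula,
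\[
\int \xi \cdot \Sq^{d-\alpha} y = \int \Sq(\eta y) = \int v\eta y = \int \eta y = 1.
\]
In particular $\Sq^{d-\alpha}y \neq 0$, so $q \geq d-\alpha$.

Suppose that $q = d-\alpha$. This number is positive because $d \geq 2$. Let $\bar y$ be the image of $y$ in $H^q(Q)$. Then $\xi \cdot \Sq^{q}y = \xi y^2 = (\xi \bar y)y = 0$, a contradiction. Hence $q \geq d-\alpha+1$, that is, $n \geq 2d+i+1-\alpha$.
\end{proof}

\begin{cor}
\label{cor:sharp}
For $k \subset \R$ and $d,i \geq 1$, we have
\[
\max\{\, d+2i,\ 2d+i+1-\alpha(d) \,\} \leq \mu(d,i) \leq 2d+2i+1.
\]
\end{cor}

\begin{proof}
The upper bound is Corollary~\ref{cor:affine}. The first lower bound is Example~\ref{ex:iterated}. The second is Theorem~\ref{thm:real} when $d \geq 2$, and follows from the first when $d = 1$.
\end{proof}

The two sides of Corollary~\ref{cor:sharp} differ by $\min\{d+1,\ i+\alpha(d)\}$. Our methods leave the following questions open.

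\begin{question}
\label{q:open}
Let $X$ be a pointed smooth scheme of dimension $d$ over an infinite field.
\begin{enumerate}
\item If $X$ is quasi-projective, is $\ad(\Sus{i}X) \leq 2d+2i$ for every $i \geq 1$?
\item If $X$ is affine, is $\ad(\Sus{i}X) \leq d+2i$ for all sufficiently large $i$?
\end{enumerate}
\end{question}

\begin{rem}
Theorem~\ref{thm:real} shows that the inequality in (2) can fail for $i \leq d-\alpha(d)$. By Theorem~\ref{thm:hypersurface}, its analog for $X_+$ holds for large $i$ whenever some embedding $X \subset \A^n$ has a conormal family of size $n-d$.
\end{rem}

\begin{footnotesize}
\begin{thebibliography}{DM{\O}26}

\bibitem[ADF17]{ADF}
A.~Asok, B.~Doran and J.~Fasel, Smooth models of motivic spheres and the clutching construction, {\em Int. Math. Res. Not.} 2017, no.~6, 1890--1925.

\bibitem[AD{\O}23]{ADO}
A.~Asok, A.~Dubouloz and P.~A.~{\O}stv{\ae}r, Geometric models for algebraic suspensions, {\em Int. Math. Res. Not.} (2023), doi:10.1093/imrn/rnad094. Numbering follows arXiv:2112.08241.

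\bibitem[Bas64]{Bass}
H.~Bass, $K$-theory and stable algebra, {\em Publ. Math. IH\'ES} 22 (1964), 5--60.

\bibitem[DI04]{DuggerIsaksen}
D.~Dugger and D.~C.~Isaksen, Topological hypercovers and $\aone$-realizations, {\em Math. Z.} 246 (2004), 667--689.

\bibitem[DM{\O}26]{DMO}
A.~Dubouloz, K.~K.~Madhavan Vijayalakshmi and P.~A.~{\O}stv{\ae}r, Relative $\aone$-contractibility of smooth schemes, arXiv:2605.07638.

\bibitem[Fer75]{Ferrand}
D.~Ferrand, Courbes gauches et fibr\'es de rang $2$, {\em C. R. Acad. Sci. Paris S\'er. A} 281 (1975), 345--347.

\bibitem[HS60]{HiltonSpanier}
P.~J.~Hilton and E.~H.~Spanier, On the imbeddability of certain complexes in Euclidean spaces, {\em Proc. Amer. Math. Soc.} 11 (1960), 523--526.

\bibitem[Jou73]{Jouanolou}
J.-P.~Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique, in {\em Algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

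\bibitem[Kap74]{Kaplansky}
I.~Kaplansky, {\em Commutative rings}, revised edition, University of Chicago Press, 1974.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky, $\aone$-homotopy theory of schemes, {\em Publ. Math. IH\'ES} 90 (1999), 45--143.

\bibitem[Sch61]{Schwarzenberger}
R.~L.~E.~Schwarzenberger, Vector bundles on the projective plane, {\em Proc. London Math. Soc.} (3) 11 (1961), 623--640.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sri91]{Srinivas}
V.~Srinivas, On the embedding dimension of an affine variety, {\em Math. Ann.} 289 (1991), 125--132.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, {\em The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tho52]{Thom}
R.~Thom, Espaces fibr\'es en sph\`eres et carr\'es de Steenrod, {\em Ann. Sci. \'Ecole Norm. Sup.} (3) 69 (1952), 109--182.

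\end{thebibliography}
\end{footnotesize}
\end{document}
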